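\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}
\title{Semi-invariants of symmetric quivers: a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
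\maketitle

\begin{abstract}
Aragona proved that, for a symmetric quiver of tame type and a regular
dimension vector, the rings of symplectic and orthogonal semi-invariants are
generated by determinants $c^V$ and by Pfaffians $pf^V$, where the Pfaffians are
selected by a condition on the almost split sequence ending in $V$. We give a
short proof with no case analysis. It uses the first fundamental theorem for the
classical groups, the existence and uniqueness of almost split sequences, and
the fact that an alternating form has even rank. It applies to every symmetric
quiver without oriented cycles and every symmetric dimension vector.
\end{abstract}

\section*{Introduction}

The semi-invariants of a quiver without oriented cycles are spanned by
Schofield's determinants $c^V$ \cite{S}. This is due to Derksen and Weyman
\cite{DW1}, Domokos and Zubkov \cite{DZ}, and Schofield and Van den Bergh
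\cite{SV}. For the symmetric quivers of \cite{DW2}, Pfaffians are needed as
well. Aragona found generators in finite type \cite{A3}, and in tame type for
regular dimension vectors \cite{A1}. He conjectured that the same description
holds in general \cite[Conjectures 1.2.1 and 1.2.2]{A2}.

Let $(Q,\sigma)$ be a symmetric quiver without oriented cycles, over an
algebraically closed field of characteristic $0$. Let $\beta$ be a symmetric
dimension vector, which in the symplectic case is even at the vertices fixed by
$\sigma$. Write $SpSI(Q,\beta)$ and $OSI(Q,\beta)$ for the rings of symplectic
and orthogonal semi-invariants, $\langle\cdot,\cdot\rangle$ for the Euler form,
$\nabla$ for the duality functor, and $\tau$ for the Auslander--Reiten
translation (denoted $C^+$ in \cite{A1}; see Remark \ref{cox}). We prove the
following two statements.

\begin{mainthm}\label{T1}
As $V$ runs over the indecomposable representations of $Q$ with
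$\langle\udim V,\beta\rangle=0$, the following functions generate
$SpSI(Q,\beta)$:
\begin{itemize}
\item[(i)] all the determinants $c^V$;
\item[(ii)] the Pfaffians $pf^V$ of those $V$ for which $\tau V\cong\nabla V$
and the middle term of the almost split sequence $0\to\nabla V\to Z\to V\to0$
is orthogonal.
\end{itemize}
\end{mainthm}

\begin{mainthm}\label{T2}
As $V$ runs over the indecomposable representations of $Q$ with
$\langle\udim V,\beta\rangle=0$, the following functions generate
$OSI(Q,\beta)$:
\begin{itemize}
\item[(i)] all the determinants $c^V$;
\item[(ii)] the Pfaffians $pf^V$ of those $V$ for which $\tau V\cong\nabla V$
and the middle term of the almost split sequence $0\to\nabla V\to Z\to V\to0$
is symplectic.
\end{itemize}
\end{mainthm}

For $Q$ tame and $\beta$ regular these are Theorems 1 and 2 of \cite{A1}. The
proof given there goes through reflection functors, the list of tame symmetric
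quivers, Schur functors and generic decompositions. None of these is used here.

The closest general result is due to Sam \cite[\S2.2]{Sam}. For any symmetric
quiver without oriented cycles, in characteristic different from $2$, he shows
that the semi-invariants are spanned by the square roots of those $c^V$ which
are squares. His proof follows \cite{DW1} and reduces in stages to a quiver with
two vertices. It does not give condition (ii), and Sam remarks that he knows no
general criterion for $c^V$ to have a square root. Earlier, Lopatin \cite{L},
building on \cite{LZ}, gave generators in terms of partial linearizations of
Pfaffians of block matrices, without relating them to representations of $Q$.

Our proof has two steps. First, we multiply a semi-invariant by a volume form.
The first fundamental theorem then expresses it through wedge products of
$2$-forms, hence through Pfaffians of skew projective resolutions. This
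conclusion is essentially that of Lopatin and Sam, and we only offer a short
route to it. The route uses the symbolic method as in \cite{P,SV}, and the
volume form plays the part of the auxiliary source vertex of \cite{DW1,Sam}.

Second, we factor each Pfaffian. If $V$ has a skew resolution, the parity of
$\dim\Hom_Q(V,M)$ is the same for all $M$ of the corresponding type (orthogonal
or symplectic) and of a given dimension vector. On the other hand, passing from
$X\oplus\nabla X$ to the middle term of an almost split sequence
$0\to\nabla X\to Z\to X\to0$ lowers this dimension by the multiplicity of $X$ in
$V$. Comparing these two facts gives condition (ii), and this comparison is the
main point of the paper. Invariance of parity is familiar from theta
characteristics \cite{M}. The symmetrization in Lemmas \ref{res} and \ref{mid}
is a standard device for categories with duality \cite{QSS,DW2}.

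Section 1 fixes notation and states the classical results we use. Section 2
contains the parity argument. Section 3 shows that Pfaffians span and proves the
two theorems together.

\section{Preliminary results}

The field $\Bbbk$ is algebraically closed of characteristic $0$. We write
$f\doteq g$ when $f$ and $g$ differ by a nonzero scalar factor.

\subsection{Representations of quivers}

Let $Q=(Q_0,Q_1)$ be a finite quiver without oriented cycles and let $A$ be its
path algebra. It is finite dimensional and hereditary. We write $e_x$ for the
trivial path at $x$, so that the paths from $x$ to $y$ form a basis of $e_yAe_x$.
Representations are finite dimensional left $A$-modules $W$. We put $W(x)=e_xW$
and write $W(p)$ for the action of $p\in A$.

For a list of vertices $\x=(x_1,\dots,x_m)$, repetitions allowed, put
$P_\x=\bigoplus_jAe_{x_j}$ and $W(\x)=\bigoplus_jW(x_j)=\Hom_Q(P_\x,W)$.
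A \emph{matrix} $\Phi:\x\to\y$ is an array with entries
$\Phi_{ij}\in e_{y_i}Ae_{x_j}$. Right multiplication by $\Phi$ is a morphism
$P_\y\to P_\x$, and every morphism is of this form. We write $\coker\Phi$ for its
cokernel. Applying $\Hom_Q(\cdot,W)$ gives the block matrix
$W(\Phi):W(\x)\to W(\y)$.

We call $\Phi$ a \emph{resolution} of $V$ if $P_\y\to P_\x$ is injective with
cokernel $V$. In this case there is an exact sequence
\begin{equation}\label{four}
0\to\Hom_Q(V,W)\to W(\x)\xrightarrow{\,W(\Phi)\,}W(\y)\to\Ext^1_Q(V,W)\to0,
\end{equation}
and $\langle\udim V,\udim W\rangle=\dim W(\x)-\dim W(\y)$. A pair of matrices
$(S,T)$ with $S\Phi=\Phi'T$ induces a morphism $\coker\Phi'\to\coker\Phi$, and
every morphism is so induced. If $\Phi$ and $\Phi'$ are minimal resolutions and
the induced morphism is an isomorphism, then $S$ and $T$ are invertible.

We use the following textbook facts \cite[I.4, IV.1--IV.3]{ASS}.
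\begin{itemize}
\item[(F1)] The Krull--Schmidt theorem holds. We write $m_X(V)$ for the
multiplicity of an indecomposable $X$ in $V$. The ring $\End_Q(X)$ is local with
residue field $\Bbbk$. In particular, if a sum of two morphisms between
indecomposables is an isomorphism, then so is one of the two.
\item[(F2)] The transpose of $V$ is the right module $\Tr V=\Ext^1_A(V,A)$, and
$\tau V$ is its linear dual. The transpose is additive and vanishes on
projectives. If $X$ is indecomposable and non-projective with minimal resolution
$\Phi$, then $\Tr X$ is indecomposable and non-projective, $\Hom_A(\Phi,A)$ is
its minimal resolution, and $\Tr\Tr X\cong X$.
\item[(F3)] For such an $X$ there is an almost split sequence
$0\to\tau X\to Z\to X\to0$, unique up to isomorphism. A morphism from an
indecomposable to $X$ lifts to $Z$ exactly when it is not an isomorphism.
\end{itemize}
By (F1) and (F3), the cokernel of $\Hom_Q(V,Z)\to\Hom_Q(V,X)$ has dimension
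$m_X(V)$. Hence, for every $V$,
\begin{equation}\label{mult}
\dim\Hom_Q(V,X\oplus\tau X)-\dim\Hom_Q(V,Z)=m_X(V).
\end{equation}

\subsection{Symmetric quivers}

A symmetric quiver $(Q,\sigma)$ carries an involution $\sigma$ of $Q_0$ and of
$Q_1$ which sends an arrow $x\to y$ to an arrow $\sigma y\to\sigma x$. (The
definition in \cite{DW2,A1} also requires the arrows $x\to\sigma x$ to be fixed;
we shall not need this.) The rules $e_x^*=e_{\sigma x}$ and $a^*=-\sigma(a)$, for
$a\in Q_1$, define an anti-involution of $A$. The dual $\nabla V$ is the linear
dual of $V$ with the action $(p\xi)(v)=\xi(p^*v)$.

A bilinear form on a representation is \emph{invariant} if $[pv,w]=[v,p^*w]$ for
all $p\in A$.

\begin{definition}
Let $\eps=\pm1$. A representation has \emph{type $\eps$} if it admits a
nondegenerate invariant form with $[v,w]=\eps[w,v]$. Type $+1$ is called
\emph{orthogonal} and type $-1$ \emph{symplectic}.
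\end{definition}

Invariance under the $e_x$ and under the arrows gives the two conditions imposed
in \cite{DW2,A1}. A representation may have both types. Indeed, for any $X$ and
either sign $\eps$, the form $\xi(v')+\eps\xi'(v)$ shows that
\begin{equation}\label{hyp}
X\oplus\nabla X\ \text{ has type }\eps.
\end{equation}

For $\Phi:\x\to\y$ define $\Phi^*:\sigma\y\to\sigma\x$ by
$(\Phi^*)_{ji}=(\Phi_{ij})^*$. A nondegenerate invariant form on $W$ pairs
$W(\x)$ perfectly with $W(\sigma\x)$, and
\begin{equation}\label{adj}
[W(\Phi)u,v]=[u,W(\Phi^*)v].
\end{equation}

\begin{definition}
A matrix $\Phi:\x\to\sigma\x$ is \emph{$\eps$-skew} if $\Phi^*=-\eps\Phi$.
\end{definition}

If $\Phi$ is $\eps$-skew and $W$ has type $\eps$, then by \eqref{adj}
\[
\omega_\Phi(W)(u,v):=[W(\Phi)u,v]
\]
is an alternating form on $W(\x)$. Its radical is $\ker W(\Phi)$.

Let $V^\vee$ be $\Tr V$, made into a left module by means of $*$. Then
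$\nabla(V^\vee)=\tau V$, so
\[
V^\vee\cong V\iff\tau V\cong\nabla V.
\]
The anti-involution turns $\Hom_A(\Phi,A)$ into right multiplication by $\Phi^*$.
Therefore
\begin{equation}\label{vee}
V^\vee\cong\coker\Phi^*\quad\text{for every resolution $\Phi$ of $V$.}
\end{equation}
By (F2), $X\mapsto X^\vee$ is an involution on the isomorphism classes of
non-projective indecomposables. If $\Phi$ is a minimal resolution of such an $X$,
then $\Phi^*$ is a minimal resolution of $X^\vee$.

\subsection{Semi-invariants}

Fix $\eps$ and a dimension vector $\beta$ with $\beta(\sigma x)=\beta(x)$. If
$\eps=-1$, assume that $\beta(x)$ is even whenever $\sigma x=x$; otherwise there
are no symplectic representations. Fix a graded space $E=\bigoplus_xE(x)$ of
dimension vector $\beta$, with a nondegenerate $\eps$-symmetric form such that
$[E(x),E(y)]=0$ for $y\ne\sigma x$. Let $\dagger$ denote the adjoint on
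$\End(E)$. The representations on $E$ for which this form is invariant make up
the vector space
\[
R=\{(W(a))_{a\in Q_1}\mid W(a):E(ta)\to E(ha),\ W(a)^\dagger=-W(\sigma a)\}
\subset\End(E)^{Q_1}.
\]
The group $G$ of graded isometries of $E$ acts on $R$ by conjugation. It has one
factor $GL(E(x))$ for each pair $\{x,\sigma x\}$ with $x\ne\sigma x$, and one
factor $O(E(x))$ or $Sp(E(x))$ for each fixed vertex. Let $SG$ be the subgroup
defined by $\det g_x=1$ for all $x$. The ring
\[
SI=\Bbbk[R]^{SG}
\]
is $OSI(Q,\beta)$ for $\eps=1$ and $SpSI(Q,\beta)$ for $\eps=-1$.

If $\langle\udim V,\beta\rangle=0$ and $\Phi$ is a resolution of $V$, put
$c^V(W)=\det W(\Phi)$. This is an element of $SI$. Up to a nonzero scalar it does
not depend on $\Phi$. Indeed, every resolution is isomorphic to the sum of a
minimal one and an identity matrix, and for invertible $S$ the polynomial
$\det W(S)$ has no zeros on $R$, so it is constant. Block diagonal resolutions
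and \eqref{adj} give, for $V$, $V'$ and a non-projective indecomposable $X$, all
having Euler form $0$ with $\beta$,
\begin{equation}\label{cv}
c^{V\oplus V'}\doteq c^Vc^{V'},\qquad c^{X^\vee}\doteq c^X.
\end{equation}

Let $\Phi:\x\to\sigma\x$ be $\eps$-skew and let $\vol$ be a volume form on
$E(\x)$. If $\dim E(\x)=2\ell$, the Pfaffian is defined by
\begin{equation}\label{pf}
\omega_\Phi(W)^{\wedge\ell}=\ell!\,\Pf_\Phi(W)\,\vol.
\end{equation}
In odd dimension we put $\Pf_\Phi=0$. Then $\Pf_\Phi\in SI$ and
$\Pf_\Phi(W)^2\doteq\det W(\Phi)$. When $V$ has an $\eps$-skew minimal resolution
$\Phi$, we put $pf^V=\Pf_\Phi$. As in \cite{A1}, this is the Pfaffian of the
matrix of $\Hom_Q(d^V_{min},W)$, which is skew-symmetric in dual bases, and
$(pf^V)^2\doteq c^V$. Proposition \ref{sign} will show that $pf^V$ is defined for
all $V$ in part (ii) of the theorems.

\subsection{Invariant theory}

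\begin{theorem}[First fundamental theorem {\cite[Chapters II and VI]{W}}]
The multilinear invariants of vectors under an orthogonal or symplectic group are
spanned by products of scalar products in which each vector occurs once. The same
holds for vectors and covectors under a general linear group, with the natural
pairing in place of the scalar product.
\end{theorem}

Decompose $E^{\otimes N}$ into the summands $E(z_1)\otimes\dots\otimes E(z_N)$
and apply the theorem to each factor of $G$. We find that the $G$-invariant
multilinear forms on $E^N$ are spanned by the products
\begin{equation}\label{fft}
\prod_{\{r,s\}}[e_{z_{rs}}v_r,v_s],\qquad z_{rs}\in Q_0,
\end{equation}
where $\{r,s\}$ runs over the pairs of a perfect matching of $\{1,\dots,N\}$.

\section{Skew resolutions and almost split sequences}

In this section $X$ is an indecomposable with $X^\vee\cong X$. It is
non-projective, and its almost split sequence has the form
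\[
0\to N\to Z\to X\to0,\qquad N=\tau X\cong\nabla X.
\]

\begin{lemma}\label{res}
For some sign $\eta$, the representation $X$ has an $\eta$-skew minimal
resolution.
\end{lemma}

\begin{proof}
Let $\Phi:\x\to\y$ be a minimal resolution of $X$. Then $\Phi^*$ is a minimal
resolution of $X^\vee$, so an isomorphism $X^\vee\to X$ is induced by a pair
$(S,T)$ with $S\Phi=\Phi^*T$. Applying $*$ gives $T^*\Phi=\Phi^*S^*$. Hence the
matrices $S_\pm=S\pm T^*$ satisfy
\[
S_\pm\Phi=\pm\Phi^*S_\pm^*.
\]
The two pairs $(S_\pm,\pm S_\pm^*)$ add up to $2(S,T)$. By (F1) one of them
induces an isomorphism, and by minimality the corresponding $S_\pm$ is
invertible. Then $\Psi=S_\pm\Phi:\x\to\sigma\x$ is a minimal resolution of $X$
with $\Psi^*=\pm\Psi$.
\end{proof}

\begin{lemma}\label{mid}
The middle term $Z$ is orthogonal or symplectic.
\end{lemma}

\begin{proof}
The dual sequence $0\to\nabla X\to\nabla Z\to\nabla N\to0$ is almost split, and
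$\nabla N\cong X$. By uniqueness there is an isomorphism $Z\to\nabla Z$ carrying
$N$ onto the annihilator of $N$. In other words, $Z$ has a nondegenerate
invariant form $b$ which vanishes on $N\times N$ and induces an isomorphism
$N\to\nabla(Z/N)$.

The forms $b_\pm(z,z')=b(z,z')\pm b(z',z)$ are invariant and vanish on
$N\times N$. They induce two morphisms $N\to\nabla(Z/N)$ whose sum is an
isomorphism. By (F1), one of the forms $b_\pm$ pairs $N$ perfectly with $Z/N$.
This form is nondegenerate. Indeed, a vector in its radical is orthogonal to $N$,
so it lies in $N$; it is also orthogonal to $Z$, so it is zero.
\end{proof}

\begin{lemma}[Parity]\label{par}
If $V$ has an $\eta$-skew resolution and $Z$ has type $\eta$, then $m_X(V)$ is
even.
\end{lemma}

\begin{proof}
Let $\Phi:\x\to\sigma\x$ be the resolution and let $M$ have type $\eta$. By
\eqref{four}, $\Hom_Q(V,M)$ is the radical of the alternating form
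$\omega_\Phi(M)$. Hence
\[
\dim\Hom_Q(V,M)\equiv\dim M(\x)\pmod2.
\]
This applies to $M=Z$ and, by \eqref{hyp}, to $M=X\oplus\nabla X$. These two have
the same dimension vector, so the left side of \eqref{mult} is even.
\end{proof}

\begin{proposition}\label{sign}
For each sign $\eta$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has an $\eta$-skew minimal resolution;
\item[(b)] $Z$ does not have type $\eta$;
\item[(c)] $Z$ has type $-\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{par} with $V=X$ gives (a)$\Rightarrow$(b), and Lemma \ref{mid} gives
(b)$\Rightarrow$(c). Assume (c). By (a)$\Rightarrow$(b) for the sign $-\eta$,
there is no $(-\eta)$-skew minimal resolution of $X$. So Lemma \ref{res} gives
(a).
\end{proof}

\begin{example}
Let $Q$ be $1\xrightarrow{a}2$ and let $X$ be the simple representation at $1$.
Its minimal resolution is the matrix $(a)$, which is $(+1)$-skew because
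$a^*=-a$. The middle term $Z=(\Bbbk\xrightarrow{1}\Bbbk)$ is symplectic and not
orthogonal. For orthogonal $W$, the function $pf^X(W)$ is the Pfaffian of the
skew-symmetric matrix $W(a)$.
\end{example}

\section{Generators of the rings of semi-invariants}

\subsection{Pfaffians span}

\begin{lemma}\label{cov}
Let $F(W;u_1,\dots,u_n)$ be a $G$-invariant polynomial function on
$R\times E(\x)^n$ which is linear in each $u_r$. Then $F$ is a linear combination
of products
\[
\prod_{\{r,s\}}[W(\Phi_{rs})u_r,u_s]
\]
over perfect matchings of $\{1,\dots,n\}$, where the $\Phi_{rs}:\x\to\sigma\x$
are matrices.
\end{lemma}

\begin{proof}
By linearity we may assume that $F$ involves only one component
$v_r\in E(x_{j_r})$ of each $u_r$. Since $G$ is reductive, the inclusions
$R\subset\End(E)^{Q_1}$ and $E(x)\subset E$ have equivariant linear retractions.
So $F$ extends to an invariant function on $\End(E)^{Q_1}\times E^n$, linear in
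each $v_r$. Passing to a multihomogeneous component and polarizing, we may assume
that $F$ comes from an invariant multilinear function of
$M_1,\dots,M_d\in\End(E)$ and $v_1,\dots,v_n\in E$ by substituting $M_i=W(a_i)$
for certain arrows $a_i$.

Identify $u\otimes u'\in E\otimes E$ with the endomorphism $v\mapsto[u',v]u$.
This endomorphism has trace $[u',u]$ and adjoint $\eps\,u'\otimes u$, and
\[
(u\otimes u')\,e_z\,(w\otimes w')=[u',e_zw]\,u\otimes w'.
\]
The multilinear function is now a combination of products \eqref{fft} in $2d+n$
vectors. Given such a product, draw its matching and also join the two vectors of
each $M_i$. The resulting graph is a disjoint union of cycles and of chains, and
the ends of the chains are the $v_r$. By the formulas above, a chain from $v_r$
to $v_s$ contributes $\pm[Lv_r,v_s]$ and a cycle contributes
$\pm\operatorname{tr}L$. Here $L$ is a word in the $e_z$, the $M_i$ and the
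$M_i^\dagger$. For a cycle, $L$ contains at least one $M_i$ or $M_i^\dagger$.

After the substitution we have $M_i^\dagger=W(a_i^*)$, so $L=W(p)$ for some
$p\in A$ independent of $W$. For a cycle, $p$ lies in the ideal generated by the
arrows. This ideal is nilpotent, so the trace is $0$. For a chain,
$[W(p)v_r,v_s]=[W(\Phi)u_r,u_s]$, where $\Phi$ has the entry
$e_{\sigma x_{j_s}}pe_{x_{j_r}}$ in position $(j_s,j_r)$ and zeros elsewhere.
\end{proof}

\begin{proposition}\label{span}
The ring $SI$ is spanned by the functions $\Pf_\Phi$, where $\Phi$ is an
$\eps$-skew resolution.
\end{proposition}

\begin{proof}
The determinants $\det g_x$ with $\beta(x)>0$ embed $G/SG$ in a torus. So $SI$ is
spanned by eigenvectors $f$ of $G$ whose characters are Laurent monomials in
these determinants. Since $\det g_{\sigma x}=(\det g_x)^{-1}$, for each such $f$
there is a list $\x$, with $\beta(x_j)>0$ for all $j$, such that
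\[
f(gW)\prod_j\det g_{x_j}=f(W).
\]
Put $n=\dim E(\x)$. Then $f(W)\,\vol(u_1,\dots,u_n)$ is $G$-invariant, and Lemma
\ref{cov} applies to it. For $f\ne0$ this forces $n=2\ell$.

Antisymmetrize the resulting expression in $u_1,\dots,u_n$. This leaves
$f\cdot\vol$ unchanged and turns each product into a multiple of the wedge
product of the alternating parts of its factors. By \eqref{adj}, the alternating
part of $[W(\Phi)u,v]$ is $\omega_{\Phi'}(W)$, where
$\Phi'=\frac12(\Phi-\eps\Phi^*)$ is $\eps$-skew. Thus $f\cdot\vol$ is a linear
combination of products $\omega_{\Phi_1}\wedge\dots\wedge\omega_{\Phi_\ell}$ with
all $\Phi_i$ $\eps$-skew. Since $2$-forms commute and $\omega_\Phi$ is linear in
$\Phi$,
\[
\ell!\,\omega_{\Phi_1}\wedge\dots\wedge\omega_{\Phi_\ell}
=\sum_{I\subset\{1,\dots,\ell\}}(-1)^{\ell-|I|}\,\omega_{\Phi_I}^{\wedge\ell},
\qquad\Phi_I=\sum_{i\in I}\Phi_i.
\]
By \eqref{pf}, $f$ is a linear combination of Pfaffians of $\eps$-skew matrices
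$\Phi:\x\to\sigma\x$.

It remains to check that such a $\Phi$ is a resolution when $\Pf_\Phi(W)\ne0$ for
some $W$. Since $A$ is hereditary, the kernel $K$ of $P_{\sigma\x}\to P_\x$ is a
direct summand of $P_{\sigma\x}$. Since $W(\Phi)$ is surjective, every morphism
$P_{\sigma\x}\to W$ vanishes on $K$, so $\Hom_Q(K,W)=0$. But each indecomposable
summand $Ae_{\sigma x_j}$ of $P_{\sigma\x}$ has a nonzero morphism to $W$,
because $\beta(\sigma x_j)>0$. Hence $K=0$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Take $\eps=-1$ for Theorem \ref{T1} and $\eps=1$ for Theorem \ref{T2}. In both
cases, condition (ii) on an indecomposable $X$ says that $X^\vee\cong X$ and that
the middle term $Z$ has type $-\eps$. By Proposition \ref{sign}, $pf^X$ is then a
well defined element of $SI$.

By Proposition \ref{span}, it suffices to show that a nonzero $\Pf_\Phi$, where
$\Phi$ is an $\eps$-skew resolution of some $V$, is a scalar times a product of
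the listed functions. Choose $W\in R$ with $\Pf_\Phi(W)\ne0$. By \eqref{four},
$\Hom_Q(V,W)=\Ext^1_Q(V,W)=0$. So every indecomposable summand $X$ of $V$
satisfies $\langle\udim X,\beta\rangle=0$. Writing $m_X=m_X(V)$, we get from
\eqref{cv}
\[
\Pf_\Phi^2\doteq c^V\doteq\prod_X(c^X)^{m_X}.
\]
Since $\Phi^*=-\eps\Phi$, formula \eqref{vee} gives $V^\vee\cong V$. Hence $V$
has no projective summand and $m_{X^\vee}=m_X$. The summands of $V$ are of three
kinds.
\begin{itemize}
\item[(1)] $X^\vee\not\cong X$. By \eqref{cv}, the pair $\{X,X^\vee\}$
contributes the square of $(c^X)^{m_X}$.
\item[(2)] $X^\vee\cong X$ and $m_X$ is even. Then $X$ contributes the square of
$(c^X)^{m_X/2}$.
\item[(3)] $X^\vee\cong X$ and $m_X$ is odd. By Lemma \ref{par}, the middle term
$Z$ does not have type $\eps$. By Proposition \ref{sign} it has type $-\eps$. So
$X$ satisfies (ii), and it contributes the square of $(pf^X)^{m_X}$.
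\end{itemize}
Thus $\Pf_\Phi^2\doteq h^2$ for a product $h$ of the listed functions. Since
$\Bbbk[R]$ is a domain and $\Bbbk$ is algebraically closed, $\Pf_\Phi\doteq h$.
\qed

\begin{remark}\label{cox}
In \cite{A1} the Coxeter functor $C^+$ is identified with $\tau$. If $C^+$ is
instead built from reflection functors without signs, then
$C^+X\cong\tau\bar X$, where $\bar X$ is obtained from $X$ by changing the sign
of every arrow \cite{G}. In tame type this does not affect the theorems, because
an indecomposable $X$ with $\tau X\cong\nabla X$ satisfies $\bar X\cong X$.

To see this, note that rescaling by signs gives $\bar X\cong X$ if the graph of
$Q$ is bipartite or if $X$ is a string module. In the remaining case the graph is
an odd cycle, $\sigma$ is a reflection, all the maps $X(a)$ are invertible, and
the monodromy of $X$ has a single eigenvalue $\lambda\ne0$. Then $\tau X\cong X$,
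while the monodromy of $\nabla X$ has eigenvalue $-\lambda$. So
$\tau X\not\cong\nabla X$, and this case does not occur.
\end{remark}

\end{document}
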